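\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
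\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{Controlled Queueing Networks in a Hidden Markov Environment\\ in Heavy Traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the optimal control of a queueing network whose rates are modulated by a finite state Markov chain. The controller cannot see the chain, and learns about it only from events that depend on its own decisions. For a general class of networks, and at every boundary point of the capacity region, we prove that the diffusion scaled optimal discounted holding cost converges, and we identify the limit as the value of a control problem for the workload. At extreme points of the region the limit is the value of a Brownian control problem with controlled covariance. If the normal at such a point is unique and nonnegative, this value is given by an explicit formula of $c\mu$ type. On flat faces the Brownian control problem can give the wrong answer, because relearning the environment after a change of class acts as a set-up time. We prove that this happens for one server and two classes.

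\medskip\noindent
{\bf AMS subject classifications:} Primary 60K25, 90B36, 93E20; secondary 60F17, 90C40, 93E11.

\noindent
{\bf Keywords:} Markov modulated queueing network, partial observation, heavy traffic, Brownian control problem, convergence of value functions, $c\mu$ rule, set-up times.
\end{abstract}

\section{Introduction}

Control problems for critically loaded queueing networks are usually approximated by the Brownian control problem (BCP) of Harrison \cite{H88}, often in its workload form \cite{HVM}. For networks with constant rates the approximation has been justified under complete resource pooling \cite{BW,AK}, and for a wide class of unitary networks with multidimensional workload \cite{BG}. When the nominal allocation is not unique, the covariance becomes a control \cite{ACR}. A recent account of the subject is in \cite{AGHS}.

In wireless and other applications the rates depend on a random environment. Stolyar \cite{S} treats a switch whose scheduler sees the environment, and \cite{ADPZ} treats modulated many-server queues. Budhiraja, Ghosh and Liu \cite{BGL} consider a single server and the priority rule with indices $c_i\mu_i^*$, where $\mu_i^*$ is the stationary mean service rate. One of their reasons for studying this rule is that it can be used when the environment is not observed. They prove it asymptotically optimal when the environment is very fast or does not affect service, and they leave open the case of modulated service in a slower environment.

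If a hidden environment moves at the speed of the services, averaging is not enough. Service completions carry information, and this information raises the capacity of the system (Remark \ref{rem:avg}). Each decision determines both who is served and what is learned. Work on such models has dealt with capacity regions and throughput optimal policies; see \cite{LN,OES,AN} and the references there. We know of no earlier result on their optimal cost at the boundary of the capacity region.

This paper determines that cost in the heavy traffic limit. The network may have many servers, routing, modulated arrivals and noisy measurements. We do not assume resource pooling, a unique nominal allocation or a polyhedral capacity region. There are three results.
\begin{itemize}
\item The scaled optimal cost always converges. The limit is the value of a \emph{BCP with set-ups}, in which the controller may have to give up capacity in order to hold the queues in a given configuration (Theorem \ref{thm:main}).
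\item Set-ups cost nothing if the arrival vector is an extreme point of the capacity region, or if the environment is occasionally revealed whatever the action (Theorem \ref{thm:bcp}). With a single nonnegative workload vector the limit is then explicit (Corollary \ref{cor}).
\item In general set-ups matter. In a two-class system with free and instantaneous switching and complete resource pooling, the limit exceeds the value of the BCP by a factor that can be arbitrarily large (Theorem \ref{thm:ex}).
\end{itemize}
The drift of Bessel type that appears in the limit is familiar from polling systems with physical set-up times \cite{CPR,RW}. Here it is caused by lack of information alone.

The lower bound is proved by weak convergence. The usual proof of an upper bound translates a Brownian control into a policy for the network. That route is hard to follow here, because little is known about the ergodic behavior of the controlled filter. We instead smooth the value functions of the networks and add a small multiple of one of them to their limit. The sum is a test function at every larger scale, and this forces the limit to be a subsolution of the limiting problem. Several tools are borrowed. The use of concavity to bound the value of information comes from the theory of partially observed decision processes \cite{P,HCA}. Smoothing a value function into a subsolution is due to Krylov \cite{K}, and perturbed test functions \cite{E} and safety stocks \cite{BW} are classical. The identification of a limit as a largest subsolution was suggested by \cite{DFIZ}.

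The results concern optimal values, and they do not give a scheduling rule in closed form. The data of the limit problem are defined variationally, as is the capacity region itself. The environment has a fixed speed, which is the case $\nu=0$ of \cite{BGL}.

Section \ref{sec:model} sets up the model and Section \ref{sec:results} states the results. The limit problem is defined in Section \ref{sec:bcp}. Theorems \ref{thm:main} and \ref{thm:bcp} are proved in Section \ref{sec:proofs}. Auxiliary lemmas and the example are treated in the appendices.

We write $|x|$ for the $\ell^1$ norm, $x'$ for the transpose and $\one$ for the vector of ones. Inequalities and positive parts of vectors are taken by coordinates. For a real function, $\osc v=\sup v-\inf v$. The letter $C$ denotes a finite constant that does not depend on $n$, the prior or the policy, and may change from line to line. Throughout, $r=\sqrt n$.

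\section{Queueing network in a hidden environment}\label{sec:model}

\subsection{Network model}

There are $K$ buffers. The environment $Y$ is an irreducible Markov chain on a finite set $\mathbb L$, with rate matrix $\mathbb Q$ and stationary law $\pi$. It is not affected by the network. Let $\cP$ be the simplex of laws on $\mathbb L$, and let $\cP^\circ$ consist of the laws with full support.

At time $t$ the controller uses an action $u(t)$ from a Borel space $\mathbb A$. There are finitely many types of \emph{events}. Events of type $j$ occur with intensity $\rho_j(Y_t,u(t))$, where the $\rho_j$ are measurable and $\sum_j\rho_j\le\bar\rho<\infty$. Each of them subtracts a vector $R_j\in\mathbb Z^K$ from the queue lengths. An event can thus be a service completion, with or without routing, a modulated arrival, or a pure signal ($R_j=0$). Let $D(t)$ be the sum of the vectors $R_j$ over the events in $[0,t]$. For the single server of \cite{BGL}, $\mathbb A=\{a\in\R^K_+:|a|\le1\}$ and class $i$ is completed at rate $a_i\mu_i(y)$.

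The $n$th network also has independent Poisson arrivals $A^n$, with rate vectors $\lambda^n\to\lambda$ in $\R^K_+$. Take independent unit rate Poisson random measures $\Pi_i$ on $\R_+\times[0,\sup_n|\lambda^n|]$, independent of $Y$, and put
\[
A^n_i(t)=\Pi_i([0,t]\times[0,\lambda^n_i]),\qquad A_i(t)=\Pi_i([0,t]\times[0,\lambda_i]).
\]
The network starts empty. The queue length process and its nominal version are
\[
Q^n=A^n-D,\qquad Z=A-D .
\]

\subsection{Scheduling control and scaled processes}

Let $\{\cF_t\}$ be generated by the times and types of the events, the measures $\Pi_i$ up to time $t$, and an independent random seed. The chain $Y$ is not observed. Observing $\Pi_i$ in place of $A^n_i$ only adds independent randomness. A \emph{policy} $u$ is a predictable function of the observed history with values in $\mathbb A$. The law $p$ of $Y_0$ is called the \emph{prior}. Expectation is written $\E^p_u$, or simply $\E$.

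The networks have a fixed prior in $\cP^\circ$. A policy is \emph{admissible} for the $n$th network if $Q^n(t)\ge0$ for all $t$, almost surely. Policies are not required to be admissible unless we say so. The diffusion scaled queue length is $\hat Q^n(t)=Q^n(nt)/r$.

\begin{assumption}[Buffers can be filled]\label{as:fill}
For each $n$ there are a policy and a stopping time $\sigma$ such that, under every prior, $Q^n\ge0$ on $[0,\sigma]$, $Q^n(\sigma)\ge\one$ and $\E\sigma\le C$.
\end{assumption}

If $\lambda_i>0$ for all $i$ and the servers may idle, it suffices to idle. In an open multiclass network one can move newly arrived jobs along their routes one at a time.

Let $p_t$ be the conditional law of $Y_t$ given $\cF_t$. We use three standard facts about this filter (see \cite{B}).
\begin{itemize}
\item[(F1)] For a fixed policy, $\E^p_u$ is affine in $p$.
\item[(F2)] If $\tau$ is a finite stopping time then, given $\cF_\tau$, the increments of the system after $\tau$ are those of a system with prior $p_\tau$ under the shifted policy.
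\item[(F3)] Given $\cF_t$, with probability at least $e^{-\bar\rho h}$ there is no event in $(t,t+h]$. In that case Bayes' formula gives $p_{t+h}\ge e^{-\bar\rho h}p_te^{h\mathbb Q}$.
\end{itemize}
By (F3), the laws of $p_1$ under all priors and policies form a tight family on $\cP^\circ$. The value functions to which we apply dynamic programming are infima of costs that are continuous in the initial condition. Each is therefore an infimum over countably many policies, so nearly optimal policies can be selected measurably and the dynamic programming principle follows from (F2).

The next lemma, proved in Appendix \ref{app:aux}, defines the \emph{capacity region} $\cC$.

\begin{lemma}\label{lem:cap}
There is a compact convex set $\cC\subset\R^K$, with support function $g(w)=\max_{y\in\cC}w\cdot y$, such that the following hold.
\begin{itemize}
\item[\rm(i)] For all $p\in\cP$ and $k\in\mathbb N$, the set $\{\E^p_uD(k):u\text{ a policy}\}$ is within Hausdorff distance $C$ of $k\cC$.
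\item[\rm(ii)] For each $w\in\R^K$ there is a bounded concave function $\phi_w$ on $\cP^\circ$ such that $kg(w)-w\cdot D(k)+\phi_w(p_k)$, $k=0,1,\dots$, is a submartingale under every policy and every prior in $\cP^\circ$.
\end{itemize}
\end{lemma}

\begin{assumption}[Heavy traffic condition]\label{as:ht}
The vector $\lambda$ lies on the boundary of $\cC$, and $\sqrt n(\lambda^n-\lambda)\to b\in\R^K$.
\end{assumption}

\begin{remark}\label{rem:avg}
This is not the averaged condition $\sum_i\lambda_i/\mu^*_i=1$ of \cite{BGL}. Consider the single server with Poisson arrivals and $\mu_i^*=\pi(\mu_i)>0$. Put $w_i=1/\mu^*_i$ and $s_i=\mu_i/\mu^*_i$, and suppose that $s_i\ne s_j$. After exchanging $i$ and $j$ if necessary, $\pi(s_i(s_i-s_j))>0$. Serve $i$ for a time $h$. For a further time $h$, serve $i$ if a completion was seen and $j$ otherwise. Under the prior $\pi$,
\[
\E\,w\cdot D(2h)=2h+h^2\mu_i^*\,\pi(s_i(s_i-s_j))+O(h^3).
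\]
Repeating this cycle shows that $g(w)>1$. Hence every strictly positive $\lambda$ that satisfies the averaged condition is an interior point of $\cC$.
\end{remark}

\section{Objective and main results}\label{sec:results}

Fix holding costs $c\in(0,\infty)^K$ and a discount rate $\gamma>0$. The value of the $n$th network is
\[
\hat V^n=\inf_{u\text{ admissible}}\ \E\int_0^\infty e^{-\gamma t}\,c\cdot\hat Q^n(t)\,dt .
\]
Assumptions \ref{as:fill} and \ref{as:ht} are in force from now on. Section \ref{sec:bcp} defines two control problems for the workload: the BCP with set-ups, whose value is $J^*$, and the ordinary BCP, whose value is $J_0$. The dimension of both is that of the normal cone
\[
\cN=\{w\in\R^K: w\cdot\lambda=g(w)\}.
\]
Neither has the filter as a state variable.

\begin{theorem}\label{thm:main}
The value $J^*$ is finite, and $\lim_{n\to\infty}\hat V^n=J^*$.
\end{theorem}

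Call an event type $j$ a \emph{beacon} if, for some $y_0\in\mathbb L$, $\inf_a\rho_j(y_0,a)>0$ and $\rho_j(y,\cdot)=0$ for $y\ne y_0$. Its rate may be arbitrarily small.

\begin{theorem}\label{thm:bcp}
We always have $J^*\ge J_0$. Equality holds if
\begin{itemize}
\item[\rm(a)] $\lambda$ is an extreme point of $\cC$, or
\item[\rm(b)] there is a beacon.
\end{itemize}
\end{theorem}

The convex function $g$ is differentiable almost everywhere. So for almost every vector of weights $w$, the maximizer of $w\cdot y$ over $\cC$ is unique and satisfies (a).

\begin{corollary}\label{cor}
Suppose that $\cN=\R_+w$ with $w\in\R^K_+\setminus\{0\}$, and measure workload by $w\cdot Q^n$. Let $\theta=w\cdot b$ and $c_*=\min_{i:w_i>0}c_i/w_i$. Let $\sigma^2=\min\cS$ be the least variance rate of the workload (Definition \ref{def:S}). Then
\begin{equation}\label{eq:formula}
J_0=c_*\,\frac{\theta+\sqrt{\theta^2+2\gamma\sigma^2}}{2\gamma^2}.
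\end{equation}
Under {\rm(a)} or {\rm(b)}, this is the limit of $\hat V^n$.
\end{corollary}

Formula \eqref{eq:formula} has the form of the limiting cost of the $c\mu$ rule. The service rate of class $i$ is replaced by $1/w_i$, which accounts for what is learned while that class is served.

\begin{example}\label{ex}
There are two classes and one server. The environment consists of two independent signs $Y^1,Y^2$, each of which flips at rate $1$. The server idles, or chooses a class $i$ and a sign $\varsigma$. If $Y^i=\varsigma$, class $i$ is completed at rate $1$. Otherwise no work is done, and error signals are received at rate $2$. One may think of a transmitter that aims a beam at one of two moving users. Changes of action are free and instantaneous.
\end{example}

\begin{theorem}\label{thm:ex}
In Example \ref{ex}, $\cC=\{y\in\R^2_+:y_1+y_2\le3/4\}$. Let $\lambda=(3/8,3/8)'$, so that \eqref{eq:formula} holds with $w=\one$. Then $J^*>J_0$ for all $b$, $c$ and $\gamma$. Moreover $J^*\to\infty$ as $c_1\to\infty$ with the other data fixed, whereas $J_0$ depends on $c$ only through $\min(c_1,c_2)$.
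\end{theorem}

The last statement shows that no other choice of variance in \eqref{eq:formula} can repair the BCP. Although the workload is one-dimensional, it cannot all be kept in the cheaper buffer.

\section{Brownian control problem with set-ups}\label{sec:bcp}

In this section all priors lie in $\cP^\circ$. Let $\Lambda$ be a $d\times K$ matrix whose rows $w^1,\dots,w^d$ belong to $\cN$ and form a basis of its span. Define
\[
\cW=\Lambda\R^K_+,\qquad \cK^*=\{\xi\in\R^d:\Lambda'\xi\in\cN\},\qquad
\cK=\{\ell\in\R^d:\xi\cdot\ell\ge0\text{ for all }\xi\in\cK^*\}.
\]
Then $\cK\subset\R^d_+$. Put $\phi=(\phi_{w^1},\dots,\phi_{w^d})'$. By Lemma \ref{lem:cap}(ii), each coordinate of $\Lambda Z(k)+\phi(p_k)$ is a submartingale. Write its Doob decomposition as
\begin{equation}\label{eq:doob}
\Lambda Z(k)+\phi(p_k)-\phi(p_0)=M_k+U_k,\qquad k=0,1,\dots .
\end{equation}
The predictable nondecreasing process $U$ measures lost capacity. It counts idleness, and also any failure to gather or use information in the best way. The increments of $U$ and of the predictable covariation $\langle M\rangle$ are bounded. The increments of $Z$ and $M$ have uniformly bounded conditional exponential moments. In particular, $\E\max_{k\le N}|M_k|^4\le CN^2$.

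\begin{definition}\label{def:S}
The set $\cS$ consists of all limits of $N^{-1}\E\langle M\rangle_N$ along sequences of horizons $N\to\infty$, priors and policies for which $N^{-1}\E Z(N)\to0$.
\end{definition}

This set is compact, and it is nonempty by Lemma \ref{lem:cap}(i). Put $\cE_0=\R^K_+\times\cK\times\cS$.

When the queues are of order $s$, work can be moved between buffers in a time of order $s$, while the workload diffuses in a time of order $s^2$. The next definition records what can be achieved between these two time scales.

\begin{definition}\label{def:E}
A \emph{run} consists of $s>0$, $N\in\mathbb N$, $x\in\R^K_+$, a prior, a policy and a stopping time $\tau\in\{1,\dots,N\}$, such that $X_k:=x+Z(k)/s\ge0$ for the integers $0\le k<\tau$. Its \emph{characteristic} is
\[
\Big(\frac1N\,\E\sum_{k<\tau}X_k,\ \ \frac sN\,\E U_\tau,\ \ \frac1N\,\E\langle M\rangle_\tau\Big).
\]
The set $\cE$ consists of all limits $(z,\ell,\Sigma)$ of characteristics along sequences of runs with
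\begin{equation}\label{eq:run}
s/N\to0,\qquad N/s^2\to0,\qquad\PP(\tau<N)\to0,\qquad\|U_\tau\|_{L^\infty}/\sqrt N\to0 .
\end{equation}
\end{definition}

Thus $(z,\ell,\Sigma)\in\cE$ says that, in diffusion scale, the queues can be held at average level $z$ with workload covariance $\Sigma$ while capacity is lost at rate $\ell$. The set $\cE$ does not depend on $b$, $c$ or $\gamma$. A single sequence of scales is enough for membership, so the definition does not presuppose that any limit exists.

\begin{lemma}\label{lem:E}
The set $\cE$ is a closed subset of $\cE_0$. It is invariant under $(z,\ell,\Sigma)\mapsto(tz,\ell/t,\Sigma)$ for $t>0$. Along a sequence of runs that defines $(z,\ell,\Sigma)$,
\begin{equation}\label{eq:runest}
\E|Z(\tau)|=o(N),\qquad\E\max_{k\le\tau}|\Lambda Z(k)|^4=O(N^2),\qquad\Lambda x\to\Lambda z .
\end{equation}
\end{lemma}

\begin{definition}[BCP with set-ups]\label{def:bcp}
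Let $\cG$ be a closed subset of $\cE_0$. A \emph{$\cG$-control} consists of the following objects on some filtered probability space:
\begin{itemize}
\item a progressively measurable process $\nu_t$ of probability measures on $\cG$, with locally integrable barycenter $(z_t,\ell_t,\Sigma_t)$;
\item a continuous martingale $B$ with $B(0)=0$ and $\langle B\rangle_t=\int_0^t\Sigma_s\,ds$;
\item an adapted RCLL process $I$ whose initial value and increments lie in $\cK$.
\end{itemize}
The workload
\[
W(t)=\Lambda b\,t+B(t)+\int_0^t\ell_s\,ds+I(t)
\]
must satisfy $\nu_t\{(z,\ell,\Sigma):\Lambda z=W(t)\}=1$ for almost all $t$, almost surely. Let $J(\cG)$ be the infimum of $\E\int_0^\infty e^{-\gamma t}c\cdot z_t\,dt$ over all $\cG$-controls. We set
\[
J^*=J(\cE),\qquad J_0=J(\cE_0).
\]
\end{definition}

For $\cG=\cE_0$ the term $\int\ell_s\,ds$ can be absorbed into $I$, and the best holding cost at workload $W$ is $\min\{c\cdot z:z\ge0,\ \Lambda z=W\}$. This is the workload form of the BCP \cite{HVM}, with covariance chosen from the convex hull of $\cS$ as in \cite{ACR}. For $\cG=\cE$ the choice of $z$ may force a loss $\ell$. In the setting of Corollary \ref{cor}, the scale invariance in Lemma \ref{lem:E} shows that at $W>0$ the controller picks $(z,\ell,\Sigma)\in\cE$ with $\Lambda z=1$, pays $(c\cdot z)W$, and receives the drift $\theta+\ell/W$ and the variance $\Sigma$. The workload is then a controlled process of Bessel type.

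Call $F$ a \emph{$\cG$-subsolution} if it is $C^2$ near $\cW$, its first and second derivatives are bounded on $\cW$, $\nabla F\in\cK^*$ on $\cW$, and
\begin{equation}\label{eq:sub}
\gamma F(\Lambda z)\le c\cdot z+(\Lambda b+\ell)\cdot\nabla F(\Lambda z)+\tfrac12\tr\big(\Sigma\nabla^2F(\Lambda z)\big)\quad\text{for all }(z,\ell,\Sigma)\in\cG .
\end{equation}

\begin{lemma}\label{lem:ver}
If $F$ is a $\cG$-subsolution, then $F(0)\le J(\cG)$.
\end{lemma}

Lemmas \ref{lem:E} and \ref{lem:ver} are proved in Appendix \ref{app:aux}. The proof of Theorem \ref{thm:main} also shows that an optimal $\cE$-control exists, and that $J^*$ is the supremum of $F(0)$ over all $\cE$-subsolutions.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:bcp}}\label{sec:proofs}

Write $\Delta h_k=h_k-h_{k-1}$. For a bounded adapted sequence $h$, the identity $(\Delta h_k)^2=\Delta(h^2)_k-2h_{k-1}\Delta h_k$ gives
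\begin{equation}\label{eq:energy}
\sum_{k=1}^N\E|\Delta h_k|^2\le C\Big(1+\sum_{k=1}^N\E\big|\E[\Delta h_k\mid\cF_{k-1}]\big|\Big),
\end{equation}
with $C$ depending only on the bound and the dimension. The first lemma limits how much the prior can matter.

\begin{lemma}\label{lem:osc}
There is $\epsilon_0>0$ such that, for every bounded concave $v$ on $\cP$, the oscillation of $(p,u)\mapsto\E^p_uv(p_1)$ is at most $(1-\epsilon_0)\osc v$.
\end{lemma}

\begin{proof}
By (F3) and irreducibility there is $\delta\in(0,1)$ such that all coordinates of $p_1$ are at least $\delta$ with probability at least $e^{-\bar\rho}$. On this event, for each $q\in\cP$ we can write $p_1=\delta q+(1-\delta)\tilde q$ with $\tilde q\in\cP$. Hence $v(p_1)\ge\inf v+\delta\osc v$ there. It follows that $\inf v+\delta e^{-\bar\rho}\osc v\le\E v(p_1)\le\sup v$.
\end{proof}

\begin{lemma}\label{lem:lower}
$\liminf_n\hat V^n\ge J^*$.
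\end{lemma}

\begin{proof}
We may assume that the left side is finite. Pass to a subsequence, with admissible policies whose costs converge to it. Each coordinate of $\Theta=A^n-A$ is, up to sign, a Poisson process of rate $O(1/r)$, and $\Theta(nt)/r\to bt$. Put $\hat M(t)=M_{\lfloor nt\rfloor}/r$ and $\hat U(t)=U_{\lfloor nt\rfloor}/r$. Since $Q^n=Z+\Theta$, \eqref{eq:doob} gives
\begin{equation}\label{eq:What}
\Lambda\hat Q^n(t)=\Lambda b\,t+\hat M(t)+\hat U(t)+o(1)
\end{equation}
in $L^1$, locally uniformly in $t$. The costs are bounded and $\hat U$ is nondecreasing, so
\begin{equation}\label{eq:Ubd}
\sup_n\E|\hat U(T)|<\infty\quad\text{for every }T .
\end{equation}

\emph{Step 1: blocks.} Let $N=\lceil r^{6/5}\rceil$. Let $\tau_j$ be the minimum of $(j+1)N$ and the first integer $k>jN$ with
\[
|U_k-U_{jN}|+|\Theta(k)-\Theta(jN)|\ge\sqrt r .
\]
Given $\cF_{jN}$, the evolution on $[jN,\tau_j]$ is a run with $s=r$ and $x=Q^n(jN)/r+r^{-1/2}\one$. Let $e_j=(z_j,\ell_j,\Sigma_j)$ be its characteristic, which is $\cF_{jN}$-measurable. We have $|U_{\tau_j}-U_{jN}|\le\sqrt r+C=o(\sqrt N)$. Markov's inequality gives
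\begin{equation}\label{eq:early}
\PP\big(\tau_j<(j+1)N\mid\cF_{jN}\big)\le(|\ell_j|+C)Nr^{-3/2}.
\end{equation}
So any sequence of such runs with $n\to\infty$ and bounded characteristics satisfies \eqref{eq:run}. By compactness and Lemma \ref{lem:E}, for each $a<\infty$ there are constants $\delta_n\to0$ such that
\begin{equation}\label{eq:near}
\operatorname{dist}(e_j,\cE)+|\Lambda z_j-\Lambda Q^n(jN)/r|\le\delta_n\quad\text{on }\{|e_j|\le a\}.
\end{equation}

\emph{Step 2: the limit.} Put $e^n(t)=(z^n,\ell^n,\Sigma^n)(t)=e_j$ for $jN\le nt<(j+1)N$. By the definition of $z_j$, the quantity $\E\int_0^\infty e^{-\gamma t}c\cdot z^n(t)\,dt$ exceeds the cost of the $n$th policy by at most $o(1)$. Also $\E\int_0^T|\ell^n|\,dt\le\E|\hat U(T+1)|$ for large $n$, and $\Sigma^n$ is bounded. Hence the random measures $\nu^n=dt\,\delta_{e^n(t)}(de)$ are tight on bounded time intervals.

Next, $\int_0^t\Sigma^n\,ds-\langle\hat M\rangle_t\to0$ in probability. Indeed, replacing the block increments of $\langle\hat M\rangle$ by their conditional means produces a martingale error of variance $O(N/n)$. The omitted intervals $(\tau_j,(j+1)N]$ have expected total length $o(n)$, by \eqref{eq:Ubd} and \eqref{eq:early}.

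The processes $\hat M$ are $C$-tight by the fourth moment bound. By \eqref{eq:Ubd} and Helly's theorem, the $\hat U$ are tight among nondecreasing functions under convergence at continuity points. Let $(B,\bar U,dt\,\nu_t)$ be a limit in law of $(\hat M,\hat U,\nu^n)$, with $\bar U$ right continuous, and use the filtration that it generates. The kernel $\nu_t$ can be chosen progressively measurable. The prelimit triple is adapted to $\cF_{nt}$ and $\hat M(t)$ is bounded in $L^4$. Therefore $B$ and $BB'-\int_0^\cdot\Sigma_s\,ds$ are martingales.

Put $W(t)=\Lambda b\,t+B(t)+\bar U(t)$. By \eqref{eq:What} and \eqref{eq:near}, $\nu_t$ is carried by $\cE\cap\{\Lambda z=W(t)\}$ for almost all $t$. By Fatou's lemma, $\E\int_0^\infty e^{-\gamma t}c\cdot z_t\,dt\le\liminf_n\hat V^n$. It remains to prove that the initial value and the increments of $I=\bar U-\int_0^\cdot\ell_s\,ds$ lie in $\cK$.

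\emph{Step 3: the cone constraint.} Let $\chi$ be a continuous function of $e$ with compact support and values in $[0,1]$. Put $H_k=1-\chi(e_j)$ if $jN<k\le\tau_j$ for some $j$, and $H_k=1$ otherwise. This sequence is predictable and changes at most twice per block. We have
\begin{equation}\label{eq:H}
\hat U(t)-\int_0^t\chi(e^n)\ell^n\,ds-\frac1r\sum_{k\le nt}H_k\Delta U_k\to0\quad\text{in probability}.
\end{equation}
Indeed, apart from one incomplete block, the left side is the sum of the martingale differences $\chi(e_j)\big((U_{\tau_j}-U_{jN})/r-\ell_jN/n\big)$. Its variance is at most $Cr^{-1/2}\E|\hat U(t+1)|$.

Fix $\xi\in\cK^*$ and put $w=\Lambda'\xi\in\cN$. Let $U^w$ be the increasing part of the submartingale $w\cdot Z(k)+\phi_w(p_k)$. By \eqref{eq:doob}, the bounded sequence $h_k=\xi\cdot\phi(p_k)-\phi_w(p_k)$ satisfies
\[
\xi\cdot U_k=U^w_k+(h_k-h_0)-G_k,
\]
where $G$ is the martingale part of $h$. Taking expectations and using \eqref{eq:Ubd} gives $\E U^w_{\lfloor nt\rfloor}=O(r)$. Then \eqref{eq:energy} gives $\E G_{\lfloor nt\rfloor}^2=O(r)$, so $r^{-1}\sum_{k\le nt}H_k\Delta G_k\to0$ in $L^2$. Summation by parts gives $r^{-1}\sum_{k\le nt}H_k\Delta h_k=O(r/N)\to0$. Finally, $\sum_kH_k\Delta U^w_k$ is nondecreasing.

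It follows from \eqref{eq:H} that $\xi\cdot\big(\bar U(t)-\int_0^t\!\int\chi(e)\ell\,\nu_s(de)\,ds\big)$ is nonnegative and nondecreasing in $t$. Let $\chi\uparrow1$. The coordinate vectors belong to $\cK^*$, so $\ell_t$ is locally integrable. Letting $\xi$ range over a countable dense subset of $\cK^*$ completes the proof.
\end{proof}

We turn to the upper bound. The first step replaces the constraint $Q^n\ge0$ by a penalty. For $x\in\R^K_+$ and any policy, apply the Skorohod map in each coordinate:
\[
L_i(t)=\sup_{t'\le t}\big(x_i+Q_i^n(t')/r\big)^-,\qquad X(t)=x+Q^n(t)/r+L(t).
\]
Time is not scaled here. For $\kappa>0$ put
\[
V_n(x,p)=\inf_u\ \E^p_u\int_0^\infty e^{-\gamma t/n}\Big(\frac{c\cdot X(t)}n\,dt+\kappa\,d|L(t)|\Big).
\]

\begin{lemma}\label{lem:reg}
{\rm(i)} The function $V_n$ is concave in $p$. For a constant $C_\kappa$ independent of $n$, it is $C_\kappa$-Lipschitz in $x$ and $\osc V_n(x,\cdot)\le C_\kappa/r$.

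{\rm(ii)} There is a $\kappa$, independent of $n$, for which $\hat V^n\le V_n(0,\pi)+C/r$.
\end{lemma}

\begin{proof}
(i) Concavity follows from (F1). Integration by parts turns $d|L(t)|$ into $(\gamma/n)|L(t)|\,dt$. Under a fixed policy, $X(t)$ and $L(t)$ are $1$-Lipschitz in $x$, which gives the Lipschitz bound. With $\beta=e^{-\gamma/n}$, dynamic programming over $[0,1]$ now gives
\[
V_n(x,p)=\frac{1-\beta}\gamma\,c\cdot x+\beta\inf_u\E^p_uV_n(x,p_1)+O(1/r),
\]
uniformly in $x$ and $p$. The bound on the oscillation follows from Lemma \ref{lem:osc}.

(ii) Let $\bar V(x)=\sup_pV_n(x,p)$. The constants $a_0,a_1,a_2$ below do not depend on $\kappa$, $m$ or $n$. Raising $x$ by $y\ge0$ does not raise $L$, and raises $X$ by at most $y$. Also $X\ge x+Q^n/r$ and $\E|Q^n(t)|\le Ct$. Hence
\begin{equation}\label{eq:mono}
\bar V(x+y)\le\bar V(x)+c\cdot y/\gamma\quad(y\ge0),\qquad c\cdot x/\gamma\le\bar V(x)+a_0r .
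\end{equation}
Fix an integer $m\ge1+\max_j|R_j|$. We build an admissible policy from cycles of two phases. Suppose that a cycle starts with scaled queue length $x$.

In the first phase, use the policy of Assumption \ref{as:fill} $2m$ times in succession. This takes a time $\sigma$ with $\E\sigma\le Cm$, and ends at $x+y+2m\one/r$ for some $y\ge0$. Since the jump rates are bounded, the largest scaled displacement $S$ during the phase satisfies $\E S\le Cm/r$. The cost of the phase is at most $(1-e^{-\gamma\sigma/n})\,c\cdot x/\gamma+CS$. Using both parts of \eqref{eq:mono} and $1-e^{-\gamma\sigma/n}\le\gamma\sigma/n$, we get
\begin{equation}\label{eq:ph1}
\E\big[\text{cost of the phase}+e^{-\gamma\sigma/n}\bar V(x+y)\big]\le\bar V(x)+a_1m/r .
\end{equation}

In the second phase, restart the clock and use a policy that is $1/r$-optimal for $V_n$ at $x+y$ and the current filter. Stop at the first time $\tau\le\infty$ with $|L(\tau)|\ge m/r$. Up to and including that time, $|L|\le2m/r$. So the true scaled queue length $X-L+2m\one/r$ lies between $X$ and $X+2m\one/r$, and in particular it is nonnegative. Let $\tilde x$ be its value at $\tau$. By (i) and \eqref{eq:mono}, $\bar V(\tilde x)\le V_n(X(\tau),p_\tau)+(C_\kappa+a_2m)/r$. The discounted penalty paid by time $\tau$ is at least $e^{-\gamma\tau/n}\kappa m/r$. Therefore (F2) gives
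\begin{equation}\label{eq:ph2}
\E\Big[\int_0^\tau e^{-\gamma t/n}\frac{c\cdot X}n\,dt+e^{-\gamma\tau/n}\Big(\bar V(\tilde x)+\frac{(\kappa-a_2)m-C_\kappa}r\Big)\Big]\le\bar V(x+y)+\frac1r .
\end{equation}

Choose $\kappa=a_1+a_2+1$, and then choose $m\ge C_\kappa+1$. Put $\tilde V=\bar V+(a_1m+1)/r\ge0$, and count only the holding cost of $X$ in the second phases. By \eqref{eq:ph1} and \eqref{eq:ph2}, the expected cost of a cycle plus the expected discounted value of $\tilde V$ at its end is at most $\tilde V(x)$. Cycles do not accumulate, since each contains a jump. So the total counted cost is at most $\tilde V(0)$. The uncounted cost is at most $2m|c|/(\gamma r)$.
\end{proof}

Fix $\kappa$ as in Lemma \ref{lem:reg}(ii). Call a pair of functions $f:\R^K\to\R$ and $v:\R^K\times\cP^\circ\to\R$ \emph{regular} if
\begin{itemize}
\item $f$ is $C^3$, with bounded derivatives of orders one to three;
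\item $v$ is concave in $p$ and $C^2$ in $x$, and $v$, $\nabla_xv$, $\nabla^2_xv$ are bounded.
\end{itemize}
For such a pair define two functions of $(x,p,u)$:
\begin{align*}
\cA[f,v]&=\E^p_u\big[\nabla f(x)\cdot Z(1)+v(x,p_1)-v(x,p)\big],\\
\cB[f,v]&=\E^p_u\big[\tfrac12Z(1)'\nabla^2f(x)Z(1)+\nabla_xv(x,p_1)\cdot Z(1)\big].
\end{align*}
For $s\ge1$ and $\Psi=f+v/s$, Taylor's formula in $x$ gives, uniformly in $(x,p,u)$,
\begin{equation}\label{eq:taylor}
s^2\,\E^p_u\big[\Psi(x+Z(1)/s,p_1)-\Psi(x,p)\big]=s\,\cA[f,v]+\cB[f,v]+O(1/s).
\end{equation}

\begin{lemma}\label{lem:test}
The number $\bar J=\limsup_n\hat V^n$ is finite. There is a constant $a$ such that for each $\eta\in(0,1)$ there are a regular pair $(f,v)$ and, along a subsequence, regular pairs $(f_n,v_n)$ with the following properties. Here $\mathcal O=(-\eta,\infty)^K$.
\begin{itemize}
\item[\rm(i)] $f_n\ge0$, $f_n\to f$ pointwise, and $f(0)\ge\bar J-a\eta$.
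\item[\rm(ii)] $\cA[f,v]\ge0$ for all $x\in\mathcal O$, $p\in\cP^\circ$ and $u$.
\item[\rm(iii)] There are continuous, uniformly bounded functions $\epsilon_n$, tending to zero pointwise, such that for all $x\in\mathcal O$, $p\in\cP^\circ$ and $u$,
\[
\gamma f_n(x)\le c\cdot x+a\eta+b\cdot\nabla f(x)+r\,\cA[f_n,v_n]+\cB[f,v]+\epsilon_n(x).
\]
\item[\rm(iv)] $f(x)=F(\Lambda x)$ on $\mathcal O$, where $F$ is $C^3$ on $\Lambda\mathcal O$ with bounded derivatives and $\nabla F\in\cK^*$.
\end{itemize}
\end{lemma}

\begin{proof}
Pass to a subsequence along which $\hat V^n\to\bar J$. Let $\varrho$ be a smooth probability density supported in $[2\eta,3\eta]^K$. Define $f_n$ and $v_n$ by
\[
f_n(x)+\frac1r\,v_n(x,p)=\int V_n\big((x+y)^+,p\big)\varrho(y)\,dy,\qquad v_n(x,\pi)=0 .
\]
By Lemma \ref{lem:reg}(i), $v_n$ is concave in $p$. The derivatives of $f_n$ of each positive order, and $v_n$ together with its $x$-derivatives of each order, are bounded uniformly in $n$, by constants that depend on $\eta$. Put $a=3KC_\kappa+3|c|$. Lemma \ref{lem:reg} gives $f_n(0)\ge\hat V^n-a\eta-o(1)$.

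If $x\in\mathcal O$ and $\varrho(y)>0$, then $x+y\ge\eta\one$. From such a point, $L(1)\ne0$ has probability exponentially small in $r$. So dynamic programming gives, uniformly in $x$, $y$, $p$ and $u$,
\[
V_n(x+y,p)\le\frac{1-\beta}\gamma\,c\cdot(x+y)+\beta\,\E^p_uV_n\big((x+y+Q^n(1)/r)^+,p_1\big)+o(1/n).
\]
Subtract $\beta V_n(x+y,p)$, multiply by $\gamma/(1-\beta)=n+O(1)$, and integrate against $\varrho$. Then expand as in \eqref{eq:taylor}, using $Q^n(1)=Z(1)+\Theta(1)$, $r\E\Theta(1)\to b$ and $\E|\Theta(1)|^2\to0$. The result is
\begin{equation}\label{eq:dp}
\gamma f_n(x)\le c\cdot x+a\eta+b\cdot\nabla f_n(x)+r\,\cA[f_n,v_n]+\cB[f_n,v_n]+o(1),
\end{equation}
uniformly in $x\in\mathcal O$, $p$ and $u$.

By Lemma \ref{lem:cap}(i), for each $N$ there is a policy with $|\E Z(N)|\le C$. Apply \eqref{eq:dp} conditionally in each of its $N$ unit steps, keeping $x=0$ and $n$ fixed. The expectations of the terms $\cA[f_n,v_n]$ add up to $\nabla f_n(0)\cdot\E Z(N)+O(1)$. Dividing by $N$ and letting $N\to\infty$ shows that $f_n(0)$ is bounded in $n$. Hence $\bar J<\infty$.

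Uniformly bounded concave functions are equi-Lipschitz on compact subsets of $\cP^\circ$. So along a further subsequence $f_n\to f$ in $C^3_{\rm loc}$, and $v_n$ and its first two $x$-derivatives converge locally uniformly on $\R^K\times\cP^\circ$ to $v$ and its derivatives. The pair $(f,v)$ is regular, and (i) holds. Dividing \eqref{eq:dp} by $r$ and using bounded convergence gives (ii). The function
\[
x\mapsto\sup_{p,u}\big|\cB[f_n,v_n]-\cB[f,v]\big|+|b\cdot\nabla(f_n-f)(x)|
\]
is bounded and Lipschitz uniformly in $n$. It tends to zero because the laws of $p_1$ are tight on $\cP^\circ$. This gives (iii).

Summing (ii) over $k$ steps at a fixed $x\in\mathcal O$ gives $\nabla f(x)\cdot\E Z(k)\ge-C$ for every policy. By Lemma \ref{lem:cap}(i), $\nabla f(x)\cdot\lambda\ge g(\nabla f(x))$, so $\nabla f(x)\in\cN$. In particular $\nabla f$ is orthogonal to the kernel of $\Lambda$. Since $\mathcal O$ is convex, (iv) follows.
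\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Fix $\eta$ and take the objects of Lemma \ref{lem:test}. We claim that $F-a\eta/\gamma$ is an $\cE$-subsolution. Lemma \ref{lem:ver} then gives $\bar J\le J^*+a\eta(1+1/\gamma)$. Letting $\eta\to0$ and using Lemma \ref{lem:lower} proves the theorem.

Let $(z,\ell,\Sigma)\in\cE$, and take a sequence of runs that defines it. The measures $N^{-1}\sum_k\PP(X_k\in\cdot\,,\,k<\tau)$ on $\R^K_+$ have bounded first moments. Passing to a subsequence, we may assume that they converge weakly to a probability measure $\vartheta$. By \eqref{eq:runest}, $\vartheta$ is carried by $\{y\ge0:\Lambda y=\Lambda z\}$.

Keep $n$ fixed while the scale $s$ of the runs tends to infinity, and use the test function
\[
\Psi=\Big(f+\frac vs\Big)+\frac rs\Big(f_n+\frac{v_n}s\Big).
\]
On $\{k<\tau\}$, \eqref{eq:taylor} and Lemma \ref{lem:test}(ii),(iii) give
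\begin{align}
s^2\,\E\big[\Psi(X_{k+1},p_{k+1})&-\Psi(X_k,p_k)\mid\cF_k\big]\notag\\
&=s\,\cA[f,v]+\cB[f,v]+r\,\cA[f_n,v_n]+O(r/s)\notag\\
&\ge\big(\gamma f_n-\epsilon_n-b\cdot\nabla f\big)(X_k)-c\cdot X_k-a\eta-O(r/s).\label{eq:key}
\end{align}
Sum over $k<\tau$, take expectations and divide by $N$.

Since $v$ and $v_n$ are bounded and $f_n$ is Lipschitz, the left side becomes
\[
\frac{s^2}N\,\E\big[f(X_\tau)-f(x)\big]+O\Big(\frac{s+r+r\,\E|Z(\tau)|}N\Big).
\]
The error tends to zero by \eqref{eq:run} and \eqref{eq:runest}. The event $X_\tau\notin\mathcal O$ requires a unit increment of $Z$ of size at least $\eta s$. It has probability $O(Ne^{-\eta s})$, and by the Cauchy--Schwarz inequality its contribution tends to zero. Off this event, $f(X_\tau)=F(\Lambda x+\Lambda Z(\tau)/s)$. By \eqref{eq:doob}, \eqref{eq:run} and \eqref{eq:runest},
\[
\frac sN\,\E\,\Lambda Z(\tau)\to\ell,\qquad\frac1N\,\E\big[\Lambda Z(\tau)(\Lambda Z(\tau))'\big]\to\Sigma,\qquad\frac1{Ns}\,\E|\Lambda Z(\tau)|^3\to0 .
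\]
So the left side tends to $\ell\cdot\nabla F(\Lambda z)+\frac12\tr(\Sigma\nabla^2F(\Lambda z))$.

Since $f_n\ge0$, the lower limit of the right side is at least
\[
\int(\gamma f_n-\epsilon_n)\,d\vartheta-\Lambda b\cdot\nabla F(\Lambda z)-c\cdot z-a\eta .
\]
Now let $n\to\infty$. By Fatou's lemma and bounded convergence, the lower limit of the integral is at least $\gamma F(\Lambda z)$. This is \eqref{eq:sub} for $F-a\eta/\gamma$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:bcp}]
The inequality $J^*\ge J_0$ holds because $\cE\subset\cE_0$. For the reverse inequality it suffices, as above, to show that $F-a\eta/\gamma$ is an $\cE_0$-subsolution. Since $\nabla F\in\cK^*$, we need only consider $\ell=0$.

Fix $z\in\R^K_+$ and $\Sigma\in\cS$, with a sequence as in Definition \ref{def:S}. Write $\Av$ for $N^{-1}\sum_{k=1}^N\E$. By \eqref{eq:doob}, $\Av|\Delta U_k|\to0$. Put
\[
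H=\nabla^2F(\Lambda z),\qquad\psi(p)=\nabla_xv(z,p)-\Lambda'H\phi(p),\qquad\phi_k=\phi(p_k),\qquad\psi_k=\psi(p_k).
\]
Apply Lemma \ref{lem:test}(iii) in each of the $N$ steps, at the fixed point $x=z$. For fixed $n$, the expectations of the terms $\cA[f_n,v_n]$ add up to $o(N)$. Letting $N\to\infty$ and then $n\to\infty$ gives
\begin{equation}\label{eq:frozen}
\gamma f(z)\le c\cdot z+a\eta+b\cdot\nabla f(z)+\liminf_N\Av\Gamma_k,
\end{equation}
where
\begin{align*}
\Gamma_k&=\tfrac12(\Lambda\Delta Z_k)'H\Lambda\Delta Z_k+\nabla_xv(z,p_k)\cdot\Delta Z_k\\
&=\tfrac12(\Lambda\Delta Z_k+\phi_k)'H(\Lambda\Delta Z_k+\phi_k)-\tfrac12\phi_k'H\phi_k+\psi_k\cdot\Delta Z_k .
\end{align*}
Substitute $\Lambda\Delta Z_k+\phi_k=\Delta M_k+\Delta U_k+\phi_{k-1}$. The cross terms with $\Delta M_k$ have mean zero, and the terms quadratic in $\phi$ telescope. Hence
\[
\Av\Gamma_k=\tfrac12\tr(\Sigma H)+\Av[\psi_k\cdot\Delta Z_k]+o(1).
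\]
By \eqref{eq:frozen}, it remains to prove that
\begin{equation}\label{eq:goal}
\Av[\psi_k\cdot\Delta Z_k]\to0 .
\end{equation}

We first show that $\psi_k$ varies slowly. For $y\in\mathcal O$ let
\[
\alpha_k(y)=\E\big[\nabla f(y)\cdot\Delta Z_k+v(y,p_k)-v(y,p_{k-1})\mid\cF_{k-1}\big].
\]
By Lemma \ref{lem:test}(ii), $\alpha_k\ge0$ on $\mathcal O$, and its second derivatives are bounded. Therefore $|\nabla\alpha_k(z)|\le C(\alpha_k(z)/h+h)$ for $0<h<\eta$. Telescoping gives $\Av\alpha_k(z)\to0$, and so $\Av|\nabla\alpha_k(z)|\to0$. But
\[
\nabla\alpha_k(z)=\Lambda'H\Delta U_k+\E[\Delta\psi_k\mid\cF_{k-1}].
\]
It follows from \eqref{eq:energy} that
\begin{equation}\label{eq:slow}
\Av|\Delta\psi_k|^2\to0 .
\end{equation}

{\bf Case (a).} Fix an integer $T$. Let $y_j=T^{-1}\E[D((j+1)T)-D(jT)\mid\cF_{jT}]$, and let $\iota$ be an independent uniform index in $\{0,\dots,\lfloor N/T\rfloor-1\}$. By \eqref{eq:slow}, we may freeze $\psi_k$ on each window of length $T$, which gives
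\[
\Av[\psi_k\cdot\Delta Z_k]=\E\big[\psi_{\iota T}\cdot(\lambda-y_\iota)\big]+o(1).
\]
By Lemma \ref{lem:cap}(i), $y_\iota$ is within $C/T$ of $\cC$. Its mean tends to $\lambda$. So when $N\to\infty$ and then $T\to\infty$, every limit law of $y_\iota$ is carried by $\cC$ and has barycenter $\lambda$. As $\lambda$ is extreme, this law is the point mass at $\lambda$. Since $\psi$ is bounded, \eqref{eq:goal} follows.

{\bf Case (b).} A bounded concave function on the relative interior of a polytope extends continuously to the polytope \cite[Theorem 10.3]{R}. This applies to the coordinates of $\phi$ and to each $v(y,\cdot)$. The function $\nabla_xv(z,\cdot)$ is a uniform limit of difference quotients, so $\psi$ extends continuously to $\cP$. Let $\psi^0$ be its value at the point mass at $y_0$.

For small $h>0$, consider the event that the last event before time $k$ is a beacon and lies in $(k-h,k]$. Its conditional probability given $\cF_{k-1}$ is at least a constant $q_h>0$. On this event, (F3) gives $p_k(y_0)\ge e^{-Ch}$. Given $\delta>0$, choose $h$ so that this implies $|\psi_k-\psi^0|\le\delta$. Then
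\[
\E\big[|\Delta\psi_k|^2\mid\cF_{k-1}\big]\ge q_h\big((|\psi_{k-1}-\psi^0|-\delta)^+\big)^2 .
\]
By \eqref{eq:slow}, $\Av|\psi_k-\psi^0|^2\to0$. Since $\Av\Delta Z_k\to0$, \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Here $\Lambda=w'$ and $\cW=\cK=\R_+$. For $t>0$ let $\zeta$ be the positive root of $t\zeta^2/2-\theta\zeta=\gamma$, and put
\[
F_t(y)=\frac{c_*}\gamma\Big(y+\frac\theta\gamma+\frac{e^{-\zeta y}}\zeta\Big).
\]
Then $F_t(0)=c_*(\theta+\sqrt{\theta^2+2\gamma t})/(2\gamma^2)$, $F_t'(0)=0$, and for $y\ge0$
\begin{equation}\label{eq:Ft}
\gamma F_t=c_*y+\theta F_t'+\tfrac t2F_t'',\qquad F_t''\ge0,\qquad F_t'\ge yF_t'' .
\end{equation}
Suppose that $\sigma^2>0$. Since $c\cdot z\ge c_*\,w\cdot z$, the function $F_{\sigma^2}$ is an $\cE_0$-subsolution. By It\^o's formula, its value at zero is the cost of a reflected Brownian motion with drift $\theta$ and variance $\sigma^2$, held in a buffer that attains $c_*$. If $\sigma^2=0$, the same control costs $c_*\theta^+/\gamma^2$, and the subsolutions $0$ and $c_*(y+\theta/\gamma)/\gamma$ show that it is optimal.
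\end{proof}

\appendix

\section{Proofs of Lemmas \ref{lem:cap}, \ref{lem:E} and \ref{lem:ver}}\label{app:aux}

\begin{proof}[\bf Proof of Lemma \ref{lem:cap}]
Fix $w$ and let $v_k(p)=\inf_u\E^p_u[-w\cdot D(k)]$. This function is concave by (F1), and
\begin{equation}\label{eq:vk}
v_{k+l}(p)=\inf_u\E^p_u\big[-w\cdot D(l)+v_k(p_l)\big].
\end{equation}
Lemma \ref{lem:osc} gives $\osc v_{k+1}\le C|w|+(1-\epsilon_0)\osc v_k$, so $\osc v_k\le C|w|$ for all $k$. By \eqref{eq:vk}, $\sup v_k$ is subadditive and $\inf v_k$ is superadditive. Hence there is a number $g(w)$ with $\inf v_k\le-kg(w)\le\sup v_k$ for all $k$, and
\begin{equation}\label{eq:gain}
|v_k(p)+kg(w)|\le C|w| .
\end{equation}
The set in (i) is bounded, and it is convex because policies may be randomized. Its support function is $w\mapsto-v_k(p)$. So $g$ is finite and sublinear, and is therefore the support function of a compact convex set $\cC$. Now \eqref{eq:gain} gives (i).

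The averages $\bar v_m=m^{-1}\sum_{k<m}(v_k+kg(w))$ are concave and uniformly bounded. By \eqref{eq:vk}, for every policy,
\[
\bar v_m(p)\le\E^p_u\big[g(w)-w\cdot D(1)+\bar v_m(p_1)\big]+C|w|/m .
\]
A subsequence converges on $\cP^\circ$, and $p_1\in\cP^\circ$ almost surely. By (F2), the limit $\phi_w$ satisfies (ii).
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:E}]
A diagonal argument shows that $\cE$ is closed. Replacing $(s,x)$ by $(s/t,tx)$ gives the invariance.

Fix $\delta\in(0,1/2)$. The first component of the characteristic is bounded. So there are deterministic times $j\le\delta N$ and $k\in[(1-\delta)N,N)$ with $\E[|X_j|+|X_k|;\tau=N]\le C/\delta$. On $\{\tau=N\}$,
\[
|Z(\tau)|\le|Z(j)|+s|X_j|+s|X_k|+|Z(N)-Z(k)| .
\]
Hence $\E|Z(\tau)|\le C\big(\delta N+s/\delta+N\,\PP(\tau<N)^{1/2}\big)$, which proves the first part of \eqref{eq:runest}. The second part follows from \eqref{eq:doob} and \eqref{eq:run}. The third follows from the second, because $\sqrt N/s\to0$ and $\E\tau/N\to1$.

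Since $\E(N-\tau)=o(N)$, we have $\E Z(N)=o(N)$ and $N^{-1}\E\langle M\rangle_N\to\Sigma$. Thus $\Sigma\in\cS$. For $\xi\in\cK^*$, optional stopping in Lemma \ref{lem:cap}(ii) with $w=\Lambda'\xi$ shows that $\xi\cdot\E\,\Lambda Z(\tau)$ is bounded below. So is $\xi\cdot\E U_\tau$, and therefore $\ell\in\cK$.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lem:ver}]
Take a $\cG$-control of finite cost. By right continuity, $W$ stays in the closed convex set $\cW$. Apply It\^o's formula to $e^{-\gamma t}F(W(t))$, with $W(0-)=0$. The continuous part and the jumps of $I$ make nonnegative contributions, because $\nabla F\in\cK^*$ on $\cW$. Integrating \eqref{eq:sub} against $\nu_t$ then gives
\[
F(0)\le\E\int_0^Te^{-\gamma t}c\cdot z_t\,dt+e^{-\gamma T}\E F(W(T)).
\]
For almost every $T$ we have $|F(W(T))|\le C(1+|z_T|)$. As the cost is finite, the last term tends to zero along some sequence $T\to\infty$.
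\end{proof}

\section{Proof of Theorem \ref{thm:ex}}

Assumption \ref{as:fill} holds by idling. Start the network from the uniform prior. The filter is then always a product law, so the proof of Lemma \ref{lem:lower} uses only runs with product priors. Let $\tilde\cE$ be the closed subset of $\cE$ defined by such runs. That proof and Theorem \ref{thm:main} give $J^*\ge J(\tilde\cE)$. Below, all priors are product laws.

\emph{Step 1: the capacity region.} Let $m_i=\E[Y^i_t\mid\cF_t]$. Under the action $(i,\varsigma)$, put $q=\varsigma m_i$. In the observation filtration, completions have intensity $(1+q)/2$ and errors have intensity $1-q$. Either event sets $|m_i|=1$. Between events,
\[
\dot q=-2q+(1-q^2)/2 .
\]
For a class $j$ that is not chosen, $\dot m_j=-2m_j$.

Let $\alpha=\max_i|m_i|$ and $\omega=\min_i|m_i|$, and call the class that attains $\alpha$ the leader. The equations above show that the non-idle times with $\alpha=\omega$ form a null set. Call the action \emph{greedy} if it chooses the leader and $q=\alpha$. The drift of $D_1+D_2+\alpha/8$, that is, the density of its compensator, equals
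\[
\begin{cases}
3/4&\text{for the greedy action},\\
(5-7\alpha)/8&\text{for the leader with the other sign},\\
(1+q)/2-\alpha/4+(1-\alpha)(3-q)/16&\text{for the other class},\\
-\alpha/4&\text{when idle}.
\end{cases}
\]
The third expression increases in $q$ and decreases in $\alpha$. It is therefore at most its value at $q=\alpha=\omega$, which is $3/4-(1-\omega^2)/16$. Let $\chi_t$ be the indicator that the action is not greedy. In all cases the drift is at most $3/4-\chi(1-\omega)/16$. The drift of $\omega$ is at most $-2\omega+3\chi(1-\omega)$. Hence
\begin{equation}\label{eq:lyap}
\text{the drift of }\ D_1+D_2+\frac\alpha8+\frac\omega{96}\ \text{ is at most }\ \frac34-\frac{\chi+\omega}{96}.
\end{equation}
This shows that $g(\one)\le3/4$. If the server always chooses class $i$ and its more likely sign, then $D_i+|m_i|/8$ has drift $3/4$. Since idling is allowed and $D\ge0$, the region $\cC$ is the stated triangle. Take $\Lambda=\one'$.

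\emph{Step 2: changes of leader are costly.} Take a sequence of runs that defines $(z,\ell,\Sigma)\in\tilde\cE$. By \eqref{eq:lyap} and \eqref{eq:doob},
\[
\E\int_0^\tau(\chi+\omega)\,dt\le96\,\E\,\Lambda Z(\tau)+C\le C(1+\E U_\tau).
\]
While $\alpha<1/8$, we have $\dot\alpha\ge1/5$ under the greedy action and $\dot\alpha\ge-1$ under any action. Jumps only raise $\alpha$. Considering $(1/8-\alpha)^+$, we see that the time spent in $\{\alpha<1/8\}$ before $\tau$ is at most $C(1+\int_0^\tau\chi\,dt)$. So the Lebesgue measure of
\[
\cT=\{t\le\tau:\ \chi_t=1\ \text{ or }\ \omega_t>1/32\ \text{ or }\ \alpha_t<1/8\}
\]
satisfies $\E|\cT|\le C(1+\E U_\tau)$. In particular,
\begin{equation}\label{eq:T}
\limsup\frac sN\,\E|\cT|\le C\ell .
\end{equation}

\emph{Step 3: short queues require frequent changes.} Let $S$ be $16(|m_1|-|m_2|)$ truncated to $[-1,1]$. Off $\cT$, $S$ equals $1$ if class $1$ is served and $-1$ if class $2$ is served, and neither the flow nor an event changes it. Put
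\[
\tilde X(t)=x_1+\frac1s\Big(Z_1(t)-\frac{(1+S_t)\alpha_t}{16}\Big).
\]
The process $s\tilde X$ has bounded jumps. Since $\lambda_1=3/8$, its drift off $\cT$ is $-\frac38S$.

Fix $h>2z_1$. Let $G(y)=h\tanh(y/h)$ and $\Xi=-sS\,G(\tilde X)$. Then $|\Xi|\le sh=o(N)$. Off $\cT$ the drift of $\Xi$ is $\frac38G'(\tilde X)+O(1/(sh))$. On $\cT$ it is at least $-C(1+sh)$. Hence, by \eqref{eq:T},
\[
\frac38\limsup\frac1N\,\E\int_0^\tau G'(\tilde X(t))\,dt\le Ch\ell .
\]
The function $G'$ is Lipschitz, and $G'(y)\ge1-y/h$ for $y\ge0$. Also $\tilde X(t)$ differs from the first coordinate of $X_{\lfloor t\rfloor}$ by $O(1/s)$ in mean. So the upper limit is at least $1-z_1/h\ge1/2$. Letting $h\downarrow2z_1$, we obtain a constant $k>0$, independent of $b$, $c$ and $\gamma$, such that
\begin{equation}\label{eq:setup}
\ell z_1\ge k\qquad\text{for all }(z,\ell,\Sigma)\in\tilde\cE .
\end{equation}

\emph{Step 4: conclusion.} Let $y=z_1+z_2$ and $t=\sigma^2+2k$. By \eqref{eq:setup} and \eqref{eq:Ft}, $\ell F_t'(y)\ge kF_t''(y)$ on $\tilde\cE$. Since $\Sigma\ge\sigma^2$, the function $F_t$ is an $\tilde\cE$-subsolution. Hence $J^*\ge F_t(0)>J_0$.

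Finally, let $c_1\ge c_2$. By \eqref{eq:setup},
\[
c\cdot z+\frac{c_2\ell}\gamma\ \ge\ c_2y+(c_1-c_2)z_1+\frac{kc_2}{\gamma z_1}\ \ge\ c_2y+2\sqrt{kc_2(c_1-c_2)/\gamma}.
\]
So the affine function
\[
F(y)=\frac{c_2y}\gamma+\frac{c_2\theta}{\gamma^2}+2\sqrt{kc_2(c_1-c_2)/\gamma^3}
\]
is an $\tilde\cE$-subsolution. Thus $J^*\ge F(0)$, which tends to infinity with $c_1$. \qed

\end{document}
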